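\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\tdens}{\tau}
\newcommand{\edens}{\varepsilon}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title[A short proof of the symmetric bipodal phase]{A short proof that the edge-triangle model has a symmetric bipodal phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Neeman, Radin and Sadun proved that a symmetric bipodal graphon is the only
entropy maximizer near the segment of edge density $1/2$ and triangle density
between $0$ and $1/8$. We give a short proof of their theorem, with an explicit
neighborhood, from the Cauchy--Schwarz inequality, Rolle's theorem and one
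polynomial identity. We also show that for every edge density $e<1/2$ this
graphon fails to be optimal when the triangle density is slightly below $e^3$,
which was previously known for $e<(3-\sqrt3)/6$.
\end{abstract}

\maketitle

\section{Introduction and Results}\label{sec:intro}

\subsection{Results}
We consider large dense graphs with prescribed densities of edges and triangles.
Their typical structure is determined by an entropy maximization problem. We
solve that problem, for edge density near $1/2$, by a single inequality that
holds for every graphon satisfying the constraints.

A graphon is a symmetric measurable map $g:[0,1]^2\to[0,1]$. Its edge and
triangle densities are
\[
\edens(g)=\iint g(x,y)\,dx\,dy,\qquad
\tdens(g)=\iiint g(x,y)g(y,z)g(z,x)\,dx\,dy\,dz,
\]
and its entropy is
\[
S(g)=\iint H(g(x,y))\,dx\,dy,\qquad H(p)=-p\ln p-(1-p)\ln(1-p).
\]
Let $\calG_{e,t}$ be the set of graphons with $\edens(g)=e$ and $\tdens(g)=t$.
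Uniqueness of a graphon is always meant modulo null sets and measure-preserving
relabelings of $[0,1]$. Throughout the paper $t<e^3$, and we write
\[
t=e^3-\sigma^3,\qquad \sigma>0 .
\]
Our main purpose is to give a new proof of the following theorem.

\begin{theorem}[Neeman, Radin and Sadun {\cite[Theorem 1]{NRS}}]\label{main1}
The segment $e=\frac12$, $0<t<\frac18$ has an open neighborhood $\calO$ in the
$(e,t)$ plane such that, for every $(e,t)\in\calO$, the graphon
\begin{equation}\label{symbip}
g_{e,t}(x,y)=\begin{cases}
e-\sigma & \text{if $x$ and $y$ lie on the same side of $\frac12$,}\\
e+\sigma & \text{otherwise}
\end{cases}
\end{equation}
is the unique maximizer of $S$ on $\calG_{e,t}$.
\end{theorem}

Our set $\calO$ is given by a formula. It contains every point with
$0<\sigma<\frac12$ and $|e-\frac12|\le\sigma(1-4\sigma^2)/25$; see
Proposition \ref{width}. Since $\sigma$ is an analytic function of $(e,t)$, one
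obtains as in \cite{NRS}:

\begin{corollary}
The maximal entropy and every subgraph density of the maximizer are real
analytic on $\calO$.
\end{corollary}

The second theorem of \cite{NRS} says that (\ref{symbip}) is not optimal for
small $\sigma$ when $e<e_0=(3-\sqrt3)/6$. That paper asks what happens when
$e_0<e<\frac12$ \cite[Section 8, Problem 3]{NRS}. A different construction,
independent of the proof of Theorem \ref{main1}, covers both ranges at once.

\begin{theorem}\label{main3}
Fix $0<e<\frac12$. If $\sigma>0$ is small enough, then the graphon
(\ref{symbip}) does not maximize $S$ on $\calG_{e,t}$.
\end{theorem}

\subsection{Background}
Radin and Sadun \cite{RS1}, using the large deviation principle of Chatterjee and
Varadhan \cite{CV}, showed that the maximum of $S$ on $\calG_{e,t}$ governs the
number of large graphs with densities near $(e,t)$. If the maximizer is unique,
almost all such graphs resemble it. The simulations in \cite{RRS,KRRS} predicted
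a large region, or phase, in which the maximizer is (\ref{symbip}).

On the segment $e=\frac12$ the prediction was proved by Radin and Sadun
\cite{RS2}. The constraints force $\|g-e\|_2\ge\sigma$, and because $H$ is even
about $\frac12$, this bound on the second moment is enough. Off the segment the
odd moments of $g-e$ also affect the entropy, and they can have either sign.

Neeman, Radin and Sadun \cite{NRS} overcame this in three stages. They
diagonalize $g-e$ and show that a maximizer is close to (\ref{symbip}) in $L^2$.
They then improve this to closeness in $L^\infty$, using the Euler--Lagrange
equations and a variation of the block sizes. Finally they expand $H$ in its full
Taylor series and estimate seven classes of terms. We know of no other earlier
proof of Theorem \ref{main1}.

Other parts of the phase diagram have also been studied. The graphon
(\ref{symbip}) is optimal for $e<\frac12$ and $t$ near $0$ \cite{RS3}. It is not
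optimal for $e>\frac12$ and $t$ slightly below $e^3$ \cite{NRS2}. DiCarlo and
Sadun \cite{DS} explored the exceptional region $e<e_0$ numerically.

The proof below needs no spectral decomposition, variational equations or
$L^\infty$ estimates, and it does not assume that a maximizer exists. We bound
$H$ above by a quartic polynomial, so that the third moment is the only odd moment
left, and we control that moment by an identity among the three edges of a
triangle.

Several ingredients are borrowed. The expansion (\ref{t-expand}) and the bound
$\|g-e\|_2\ge\sigma$ come from \cite{RS2,NRS}, and we reprove them in a few
lines. The view of the second and fourth moments as costs that must outweigh all
benefits is that of \cite{NRS}. Bounding a function by a Hermite interpolant is
classical: it gives Markov's error formula for Gaussian quadrature, and Cohn and
Kumar \cite{CK} use it for energy minimization. Averaging squares over a few
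random vertices is in the spirit of Razborov's flag algebras \cite{Raz}, as are
the certificates of Huang and Li \cite{HL} for a different problem, the lower
tail of the triangle count in sparse graphs. The new step is the third moment
bound of Lemma \ref{moments}.

\section{Definitions and Notation}\label{sec:def}

From here through Section \ref{sec:cost} we assume that $0<\sigma<\min(e,1-e)$
and that $g\in\calG_{e,t}$. We write
\[
g=e+\sigma h .
\]
We call $g$ \emph{symmetric bipodal} if $h(x,y)=-v(x)v(y)$ almost everywhere,
where $v$ takes each of the values $\pm1$ on a set of measure $\frac12$. These
graphons are the relabelings of (\ref{symbip}). They do lie in $\calG_{e,t}$, by
(\ref{t-expand}) below, and their entropy is
\[
S_0=\tfrac12\big[H(e+\sigma)+H(e-\sigma)\big].
\]
We measure the departure of $g$ from this form by
\[
D=\iint (h^2-1),\qquad Q=\iint (h^2-1)^2,
\]
and the asymmetry of $H$ about $e$ by
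\begin{equation}\label{kappa}
\kappa=\tfrac14\big[H(e+\sigma)-H(e-\sigma)-\sigma H'(e+\sigma)-\sigma H'(e-\sigma)\big].
\end{equation}
Theorem \ref{main1} will follow from this quantitative version.

\begin{theorem}\label{main2}
If $0<\sigma<\min(e,1-e)$, then every $g\in\calG_{e,t}$ satisfies
\begin{equation}\label{master}
S(g)\le S_0-\tfrac16\big(4\sigma^4-9|\kappa|\big)(3D+2Q).
\end{equation}
Moreover, $3D+2Q>0$ unless $g$ is symmetric bipodal.
\end{theorem}

The rest of the paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:moments} bounds the third moment of $h$ in terms of $D$
and $Q$. This uses only the constraints.
\item Section \ref{sec:pointwise} bounds $H$ by a quartic. This is calculus in
one variable.
\item Section \ref{sec:cost} combines the two bounds to prove Theorems
\ref{main2} and \ref{main1}.
\item Section \ref{sec:extent}, which is not needed for Theorem \ref{main1},
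estimates the width of $\calO$ and proves Theorem \ref{main3}.
\end{itemize}

\section{Moment estimates}\label{sec:moments}

Let $x,y,z$ be independent uniform points of $[0,1]$, and put
\[
a=h(y,z),\qquad b=h(z,x),\qquad c=h(x,y).
\]
The joint law of $a,b,c$ is invariant under permutations, and $\E[a]=0$. Let
$d(x)=\int_0^1h(x,y)\,dy$ and $N=\int_0^1 d(x)^2\,dx$. Then $\E[bc]=N\ge0$, and
\begin{equation}\label{t-expand}
\tdens(g)=\E\big[(e+\sigma a)(e+\sigma b)(e+\sigma c)\big]
=e^3+3e\sigma^2N+\sigma^3\,\E[abc].
\end{equation}
Since $\tdens(g)=e^3-\sigma^3$ and $\sigma<e$, it follows that
\begin{equation}\label{abc}
\E[abc]\le-1-3N .
\end{equation}

For a symmetric bipodal graphon the quantities $a^2-1$, $a+bc$ and $d$ all
vanish. We will express $\E[a^3]$ through products of two such quantities, so
that it is of second order in them.

\begin{lemma}\label{moments}
We have $D\ge0$ and
\begin{equation}\label{third}
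\big|\E[a^3]\big|\le\tfrac32\,(3D+2Q).
\end{equation}
If $D=Q=0$, then $g$ is symmetric bipodal.
\end{lemma}

\begin{proof}
By (\ref{abc}) and the Cauchy--Schwarz inequality, first in $(y,z)$ and then in
$x$,
\[
1\le\big(\E[abc]\big)^2
\le\E[a^2]\iint\Big(\int_0^1 h(z,x)h(x,y)\,dx\Big)^2dy\,dz
\le\big(\E[a^2]\big)^3 .
\]
As $\E[a^2]=1+D$, this shows that $D\ge0$.

Next let $R=\E[(a+bc)^2]$. Expanding the square, and using (\ref{abc}) and
$\E[b^2c^2]\le\E[a^4]=1+2D+Q$, we find that
\begin{equation}\label{R}
R\le(1+D)-2(1+3N)+(1+2D+Q)=3D+Q-6N .
\end{equation}

Now take expectations in the polynomial identity
\begin{equation}\label{identity}
\begin{split}
a^3-3a={}&(a^2-1)(a+bc)-(b+ca)(c+ab)+2bc\\
&+a(b^2-1)+a(c^2-1).
\end{split}
\end{equation}
The left side gives $\E[a^3]$. Since $|XY|\le\frac12(X^2+Y^2)$, the first two
terms on the right contribute at most $\frac12(Q+R)$ and $R$ in absolute value.
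The third contributes $2N$. In the fourth, $b$ does not depend on $y$, so
integrating over $y$ first gives
\[
\big|\E[a(b^2-1)]\big|=\big|\E[d(z)(b^2-1)]\big|\le\tfrac12(N+Q).
\]
The fifth term has the same expectation as the fourth. Adding these bounds and
using (\ref{R}),
\[
\big|\E[a^3]\big|\le\tfrac32\,(Q+R+2N)\le\tfrac32\,(3D+2Q).
\]

Finally, suppose that $D=Q=0$. Then $h=\pm1$ almost everywhere, and $R=0$ by
(\ref{R}). By Fubini's theorem we can fix an $x$ such that $v=h(x,\cdot)$ equals
$\pm1$ almost everywhere and $h(y,z)=-v(y)v(z)$ for almost all $(y,z)$. Since
$(\int v)^2=-\E[a]=0$, each sign occurs on a set of measure $\frac12$.
\end{proof}

\section{A pointwise estimate}\label{sec:pointwise}

We next bound $H$ by a quartic that touches it at $e-\sigma$ and $e+\sigma$.

\begin{lemma}\label{quartic}
There are numbers $\alpha\ge2\sigma^2$ and $\beta$ such that, whenever
$0\le e+\sigma u\le1$,
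\begin{equation}\label{H-bound}
H(e+\sigma u)\le S_0+\beta u-(\alpha+\kappa u)(u^2-1)-\tfrac43\sigma^4(u^2-1)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $0<p<1$ we have
\[
H''(p)=-\frac1p-\frac1{1-p}\le-4,\qquad
H^{(4)}(p)=-\frac2{p^3}-\frac2{(1-p)^3}\le-32 .
\]
Hence $f(u)=H(e+\sigma u)$ satisfies $f''\le-4\sigma^2$ and
$f^{(4)}\le-32\sigma^4$. Set
\[
\alpha=\tfrac14\big[f'(-1)-f'(1)\big]\ge2\sigma^2,\qquad
\beta=\tfrac12\big[f(1)-f(-1)\big].
\]
By (\ref{kappa}), $4\kappa=2\beta-f'(1)-f'(-1)$. The cubic
$P(u)=S_0+\beta u-(\alpha+\kappa u)(u^2-1)$ therefore has the same values and
first derivatives as $f$ at $u=\pm1$.

Fix $u\ne\pm1$ with $0<e+\sigma u<1$, and define $K$ by
$f(u)-P(u)=K(u^2-1)^2$. The function $s\mapsto f(s)-P(s)-K(s^2-1)^2$ has a zero
at $u$ and double zeros at $\pm1$. By Rolle's theorem its fourth derivative
vanishes at some point $\xi$, so $24K=f^{(4)}(\xi)\le-32\sigma^4$. This is
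(\ref{H-bound}). The remaining values of $u$ follow by continuity.
\end{proof}

\section{Costs and benefits}\label{sec:cost}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $u=a$ in (\ref{H-bound}) and take expectations. Since $\E[a]=0$,
\[
S(g)\le S_0-\big(\alpha D+\tfrac43\sigma^4Q\big)-\kappa\,\E[a^3].
\]
Because $D\ge0$ and $\alpha\ge2\sigma^2\ge2\sigma^4$, the cost in parentheses is
at least $\frac23\sigma^4(3D+2Q)$. By (\ref{third}), the benefit
$-\kappa\,\E[a^3]$ is at most $\frac32|\kappa|(3D+2Q)$. This proves
(\ref{master}). The last assertion of the theorem follows from
Lemma \ref{moments}, since $Q\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let
\begin{equation}\label{O}
\calO=\big\{(e,t):\ 0<\sigma<\min(e,1-e),\ \ 9|\kappa|<4\sigma^4\big\}.
\end{equation}
This set is open, because $\sigma$ and $\kappa$ depend continuously on $(e,t)$.
On the segment $e=\frac12$, $0<t<\frac18$ we have $0<\sigma<\frac12$, and
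$\kappa=0$ because $H(p)=H(1-p)$. So $\calO$ contains the segment. For
$(e,t)\in\calO$, Theorem \ref{main2} gives $S(g)<S_0=S(g_{e,t})$ for every
$g\in\calG_{e,t}$ that is not symmetric bipodal.
\end{proof}

\section{The extent of the phase}\label{sec:extent}

Theorem \ref{main1} is restated in \cite[Theorem 4]{NRS} in terms of an interval
of edge densities whose length depends continuously on $\sigma$. Formula
(\ref{O}) provides such an interval explicitly.

\begin{proposition}\label{width}
If $0<\sigma<\frac12$ and $|e-\frac12|\le\sigma(1-4\sigma^2)/25$, then
$(e,e^3-\sigma^3)\in\calO$.
\end{proposition}

\begin{proof}
Let $\delta=|e-\frac12|$, so that $\delta\le(1-4\sigma^2)/50$. Every $p$ in the
closed interval between $e$ and $1-e$ satisfies $p\ge0.48$ and
\[
p^2-\sigma^2\ge\tfrac14-\delta-\sigma^2\ge0.23\,(1-4\sigma^2).
\]
In particular $\sigma<\min(e,1-e)$. Substituting the formula for $H$ into
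(\ref{kappa}) gives $\kappa=\frac12[\psi(1-e)-\psi(e)]$, where
\[
\psi(p)=\frac p2\ln\frac{p+\sigma}{p-\sigma}
=\sum_{j\ge0}\frac{\sigma^{2j+1}}{(2j+1)\,p^{2j}} .
\]
On the same interval,
\[
|\psi'(p)|\le\sum_{j\ge1}\Big(\frac\sigma p\Big)^{2j+1}
=\frac{\sigma^3}{p(p^2-\sigma^2)}\le\frac{10\sigma^3}{1-4\sigma^2}.
\]
The interval has length $2\delta$, so
$|\kappa|\le10\delta\sigma^3/(1-4\sigma^2)\le\frac25\sigma^4<\frac49\sigma^4$.
\end{proof}

This interval shrinks to a point as $\sigma\to0$. That is unavoidable on the side
$e>\frac12$ by \cite{NRS2}, and Theorem \ref{main3} shows that it is unavoidable
on the other side too.

When $e<\frac12$ we have $H'''(e)=e^{-2}-(1-e)^{-2}>0$, so a positive third
moment of $g-e$ raises the entropy. As observed in \cite[Section 6]{NRS}, a
negative perturbation of rank one cannot have a positive third moment. We obtain
one by deleting a small diagonal block from such a perturbation.

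\begin{proof}[Proof of Theorem \ref{main3}]
Error terms refer to $\sigma\to0$ with $e$ fixed. Let $\eta=\sigma^{2/3}$ and
$n=1-\eta^3$. Split $[0,1]$ into intervals $I_1,I_2,I_3$ of lengths $n/5$, $4n/5$
and $\eta^3$, and define
\[
v=\begin{cases}2&\text{on }I_1,\\ -\frac12&\text{on }I_2,\\ 0&\text{on }I_3,\end{cases}
\qquad\qquad
w=\begin{cases}0&\text{on }I_1\cup I_2,\\ -1/\eta&\text{on }I_3.\end{cases}
\]
For $j=1,2,3,4$ the integrals $\int v^j$ are $0$, $n$, $\frac32n$, $\frac{13}4n$,
and $\int w^j=(-1)^j\eta^{3-j}$. Let
\[
k(x,y)=v(x)v(y)+v(x)w(y)+w(x)v(y),\qquad g=e-r\sigma k,
\]
with $r\in[0,1]$ to be chosen. Since $|g-e|=O(\sigma/\eta)=O(\sigma^{1/3})$
uniformly, $g$ is a graphon when $\sigma$ is small. The three terms of $k$ have
disjoint supports, so
\begin{equation}\label{k-moments}
\iint k^j=\Big(\int v^j\Big)^2+2\int v^j\int w^j .
\end{equation}
The case $j=1$ shows that $\edens(g)=e$.

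We choose $r$ to fix the triangle density. We have
$\int_0^1k(x,y)\,dy=-\eta^2v(x)$. Also, $k$ vanishes on $I_3\times I_3$, so only
triples with at most one point in $I_3$ contribute to
\[
\iiint k(x,y)k(y,z)k(z,x)\,dx\,dy\,dz=n^3+3n^2\eta .
\]
The expansion (\ref{t-expand}) uses only that $h$ has mean zero. Applied to
$h=-rk$, it shows that $\tdens(g)=e^3-\sigma^3$ exactly when
\[
r^3(n^3+3n^2\eta)-3en\,r^2\eta^{5/2}=1 .
\]
The left side equals $r^3(1+3\eta)+O(\eta^{5/2})$, uniformly in $r$. It is $0$ at
$r=0$ and exceeds $1$ at $r=1$ when $\sigma$ is small. So there is a solution
$r\in(0,1)$, and it satisfies $r=1-\eta+O(\eta^2)$.

By (\ref{k-moments}), the moments $\mu_j=\iint(g-e)^j$ are
\begin{align*}
\mu_2&=r^2\sigma^2(n^2+2n\eta)=\sigma^2+O(\sigma^2\eta^2),\\
\mu_3&=r^3\sigma^3\big(3n-\tfrac94n^2\big)=\tfrac34\sigma^3+O(\sigma^3\eta),\\
\mu_4&=O(\sigma^4/\eta).
\end{align*}
All three error terms are $O(\sigma^{10/3})$. Since $g$ is uniformly close to
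$e$, Taylor's theorem gives
\begin{align*}
S(g)&=H(e)+\tfrac12H''(e)\mu_2+\tfrac16H'''(e)\mu_3+O(\mu_4)\\
&=H(e)+\tfrac12H''(e)\sigma^2+\tfrac18H'''(e)\sigma^3+O(\sigma^{10/3}).
\end{align*}
On the other hand $S_0=H(e)+\frac12H''(e)\sigma^2+O(\sigma^4)$. As $H'''(e)>0$,
we conclude that $S(g)>S_0$ for all small $\sigma$.
\end{proof}

The competitors in \cite{NRS,DS} have two interchangeable blocks and gain entropy
at order $\sigma^2$, which is where the threshold $e_0$ arises. The graphon above
has three unequal blocks and gains only at order $\sigma^3$.

\section{Summary}\label{sec:summary}

The symmetric bipodal phase exists because of a comparison between three moments
of $g-e$. The second and fourth cost entropy. The third can gain entropy, but it
is bounded by the excess in the other two, and its coefficient $\kappa$ vanishes
at $e=\frac12$. For fixed $e<\frac12$ and small $\sigma$ the comparison goes the
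other way, and the third moment pushes the phase away from the curve $t=e^3$.

Two questions remain open.
\begin{enumerate}
\item What is the maximizer when $e_0<e<\frac12$ and $\sigma$ is small? We have
not optimized the construction in Section \ref{sec:extent}, and we do not know
whether a bounded number of blocks suffices as $\sigma\to0$.
\item How does the boundary of the phase approach $(e,t)=(\frac12,\frac18)$ from
the side $e<\frac12$? By Proposition \ref{width} the phase contains a wedge in
the coordinates $(e,\sigma)$, but it may be much wider than any wedge.
\end{enumerate}

\begin{thebibliography}{KRRS}

\bibitem[CV]{CV} S. Chatterjee and S. R. S. Varadhan, The large deviation
principle for the Erd\H{o}s--R\'enyi random graph, \emph{European J. Combin.}
\textbf{32} (2011), 1000--1017.

\bibitem[CK]{CK} H. Cohn and A. Kumar, Universally optimal distribution of points
on spheres, \emph{J. Amer. Math. Soc.} \textbf{20} (2007), 99--148.

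\bibitem[DS]{DS} W. DiCarlo and L. Sadun, Tripodal structure in undersaturated
random graphs, arXiv:2508.16797.

\bibitem[HL]{HL} D. Huang and S. Li, The lower tail of triangle counts in sparse
random graphs, arXiv:2610.32879.

\bibitem[KRRS]{KRRS} R. Kenyon, C. Radin, K. Ren and L. Sadun, The phases of
large networks with edge and triangle constraints, \emph{J. Phys. A}
\textbf{50} (2017), 435001.

\bibitem[NRS]{NRS} J. Neeman, C. Radin and L. Sadun, Existence of a symmetric
bipodal phase in the edge-triangle model, \emph{J. Phys. A} \textbf{57} (2024),
095003. Our numbering follows arXiv:2211.10498.

\bibitem[NRS2]{NRS2} J. Neeman, C. Radin and L. Sadun, Typical large graphs with
given edge and triangle densities, arXiv:2110.14052.

\bibitem[RRS]{RRS} C. Radin, K. Ren and L. Sadun, The asymptotics of large
constrained graphs, \emph{J. Phys. A} \textbf{47} (2014), 175001.

\bibitem[RS1]{RS1} C. Radin and L. Sadun, Phase transitions in a complex network,
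\emph{J. Phys. A} \textbf{46} (2013), 305002.

\bibitem[RS2]{RS2} C. Radin and L. Sadun, Singularities in the entropy of
asymptotically large simple graphs, \emph{J. Stat. Phys.} \textbf{158} (2015),
853--865.

\bibitem[RS3]{RS3} C. Radin and L. Sadun, Emergence in graphs with near-extreme
constraints, arXiv:2411.14556.

\bibitem[Raz]{Raz} A. Razborov, Flag algebras, \emph{J. Symbolic Logic}
\textbf{72} (2007), 1239--1282.

\end{thebibliography}

\end{document}
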